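\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\es{\varnothing}
\def\Ra{\Rightarrow}
\def\pre#1#2{\langle{#1}\,|\,{#2}\rangle}
\def\F{\mathfrak{F}}
\DeclareMathOperator\Mon{Mon} \DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Gp{Gp} \DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\RU{RU} \DeclareMathOperator\fin{fin}
\DeclareMathOperator\Lk{Lk}

\begin{document}

\title[Free factors and retracts of right units]{On free factors and retracts of right units of special inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
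An RU-monoid is the monoid of right units of a finitely presented special inverse monoid. Dolinka and Gray (2025) proved that if an RU-monoid is the free product of its group of units and a finitely generated monoid, then that group is finitely presented. We first characterise RU-monoids as the right cancellative monoids defined by finitely many conditions of the form $xp=yp'\Leftrightarrow xq=yq'$. We deduce that a free product, or any graph product of finitely many monoids, is an RU-monoid if and only if every factor is one. If the inverse monoid has $k$ defining relations, then every group which is a free factor of its right units has a presentation with $k$ relations, and this bound is optimal. In the second part of the paper we show that the complements of ideals that form submonoids of RU-monoids are exactly the finitely generated, recursively presented, right cancellative monoids. Such a monoid is a retract of an RU-monoid if and only if its relations can be obtained by closing quadrangles of bounded size in its Cayley graph. Group-embeddable retracts of RU-monoids are again RU-monoids, but cancellative ones need not be.
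\end{abstract}

\maketitle

\section{Introduction}

Magnus \cite{Mag} solved the word problem for one-relator groups in 1932, and much of combinatorial semigroup theory has grown out of attempts to do the same for one-relator monoids. Adjan \cite{Adj} succeeded when the relation has the form $w=1$. Monoids all of whose defining relations have this form are called \emph{special}, and their structure is governed by their units. By the work of Makanin \cite{Mak}, the group of units of a finitely presented special monoid with $k$ relations has a presentation with $k$ relations, and the right units form the free product of this group with a free monoid of finite rank.

Ivanov, Margolis and Meakin \cite{IMM} reduced the word problem for one-relator monoids to that for certain special one-relator \emph{inverse} monoids. Special inverse monoids have since proved to be much more complicated than special monoids. Gray \cite{Gr} found a one-relator example in which membership of the right units is undecidable. Gray and Ru\v{s}kuc \cite{GR} showed that both parts of Makanin's theorem fail, and Gray and Kambites \cite{GK} realised every finitely generated recursively presented group as the group of units of a finitely presented special inverse monoid.

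Dolinka and Gray \cite{DG23} call the monoid of right units of a finitely presented special inverse monoid an \emph{RU-monoid}, and they asked which monoids arise in this way. They showed that all finitely RC-presented monoids do, and that a group does if and only if it is finitely presented. Their paper \cite{DG25}, which is the closest to the present one, contains two main theorems. The first says that an RU-monoid can split as a free product of its group of units and a finitely generated monoid only if that group is finitely presented. The second says that each finitely generated submonoid of a finitely RC-presented monoid can be placed between an RU-monoid and its group of units. Here we strengthen both theorems to necessary and sufficient conditions.

Our starting point, in Section~\ref{sec:frac}, is an answer to the question of \cite{DG23} in terms of presentations. It is known that RU-monoids need not be finitely RC-presented \cite[Section 6]{DG25}. We show that the right notion is obtained by allowing equalities between fractions as defining relations. In Section~\ref{sec:prod} we use this to decide exactly when a free, direct or graph product is an RU-monoid. We also show that whenever the free product decomposition in Makanin's theorem holds for an inverse monoid, so does his bound on the number of relations.

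A free factor is a retract, so the first theorem of \cite{DG25} can be seen as a restriction on retracts of RU-monoids, whereas the second shows that submonoids containing the units are far less restricted. In Section~\ref{sec:faces} we determine both classes, by a single construction. In Section~\ref{sec:ex} we show that the closure of RU-monoids under free factors extends to group-embeddable retracts, but not to all retracts.

\section{Basic notions and summary of results}

\subsection{Semigroup theory basics}

We refer to \cite{How,Law} for background. Maps are written on the right. For an inverse monoid $M$, the set $\RU(M)=\{m\in M: mm^{-1}=1\}$ of right units is a right cancellative submonoid with the same group of units as $M$. Since idempotents commute, $uaa^{-1}=(ua)(ua)^{-1}u$ for all $u,a\in M$. Hence
\begin{equation}\label{eq:ru}
ua\in\RU(M)\quad\text{implies}\quad uaa^{-1}=u .
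\end{equation}
In particular, $uv^{-1}=1$ implies $u=v$. In a right cancellative monoid $xy=1$ gives $yxy=y$ and so $yx=1$. Thus a product in such a monoid is a unit only if both factors are units.

A submonoid $N$ of a monoid $R$ is a \emph{face} if $xy\in N$ implies $x,y\in N$, that is, if $R\setminus N$ is a (possibly empty) ideal. A face contains all units of $R$, and is generated by those generators of $R$ that it contains. A monoid $T$ is a \emph{retract} of $R$ if there are homomorphisms $\iota:T\to R$ and $\rho:R\to T$ with $\iota\rho$ the identity; we call $\rho$ a \emph{retraction}.

The \emph{universal group} $G(R)$ is the group defined by any monoid presentation of $R$. Every homomorphism from $R$ to a group factors uniquely through it. The construction is functorial and preserves free products.

\subsection{Presentations}

We write $\Mon\pre{A}{\cdots}$, $\Inv\pre{A}{\cdots}$ and $\Gp\pre{A}{\cdots}$ for monoid, inverse monoid and group presentations. A monoid is \emph{finitely RC-presented} if it is the greatest right cancellative quotient of a finitely presented monoid. As in \cite{DG25}, we denote by $\mathcal{RU}$ the class of monoids isomorphic to $\RU(M)$ for some $M=\Inv\pre{A}{w_1=1,\dots,w_k=1}$ with $A$ finite, and by $\mathcal{RC}_2$ the class of finitely generated, recursively presented, right cancellative monoids.

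A finitely generated monoid is recursively presented exactly when the pairs of words that are equal in it form a recursively enumerable set. Equalities of words in a finitely presented inverse monoid can be enumerated, so every finitely generated submonoid of an RU-monoid lies in $\mathcal{RC}_2$.

By an \emph{$X$-set} we mean a set with a right action of $X^*$ in which every letter acts injectively. A right cancellative monoid $N$ together with a map $X\to N$ is an $X$-set under right multiplication.

\begin{defn}
For an $X$-set $\Omega$ and $p,p'\in X^*$, the \emph{fraction} $p/p'$ is the set
\[
p/p'=\{(\xi,\eta)\in\Omega\times\Omega:\ \xi p=\eta p'\}.
\]
A \emph{fraction identity} is a formal equation $p/p'=q/q'$. It is \emph{satisfied} by $\Omega$ if its two sides are equal sets, and it is \emph{vacuous} in $\Omega$ if both are empty. For a set $\F$ of fraction identities, $\Fr\pre{X}{\F}$ is the quotient of $X^*$ by the least congruence whose quotient is right cancellative and satisfies $\F$. This \emph{fraction presentation} is \emph{finite} if $X$ and $\F$ are finite.
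\end{defn}

The least congruence exists because the congruences in question are closed under intersections. An ordinary relation $u=v$ is equivalent to $u/v=1/1$, so we allow ordinary relations in $\F$. We also write $p/p'$ when $p,p'$ are elements of a right cancellative monoid acting on itself.

\begin{lem}\label{lem:act}
If an $X$-set satisfies $\F$, then the action of $X^*$ on it factors through $\Fr\pre{X}{\F}$. In particular, if a right cancellative monoid $N$ satisfies $\F$ with respect to a map $X\to N$, then this map extends to a homomorphism $\Fr\pre{X}{\F}\to N$.
\end{lem}

\begin{proof}
Write $u\sim v$ if $\xi u=\xi v$ for all points $\xi$. This is a congruence with right cancellative quotient. If $p/p'=q/q'$ belongs to $\F$, then for each $\xi$ we have $\xi up=\xi vp'$ if and only if $\xi uq=\xi vq'$. So the quotient satisfies $\F$.
\end{proof}

We shall also need a weaker finiteness condition. Its name alludes to Malcev's quadrangle condition for embeddability in a group \cite{Mal}.

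\begin{defn}\label{def:bq}
Let $T$ be a monoid with a finite generating set $A$. A \emph{cover} of $T$ is a monoid $N$ generated by $A$ such that the identity map on $A$ extends to a homomorphism $N\to T$. It is \emph{proper} if this homomorphism is not injective. It is \emph{$n$-closed} if
\[
xp=yp'\text{ in }N\quad\text{and}\quad xq=yq'\text{ in }T\qquad\text{imply}\qquad xq=yq'\text{ in }N
\]
for all $x,y\in A^*$ and all $p,p',q,q'\in A^*$ of length at most $n$. We say that $T$ has the \emph{bounded quadrangle property} with respect to $A$ if, for some $n\geq1$, it has no proper $n$-closed cover.
\end{defn}

The points $x$, $xp=yp'$, $y$ and $xq=yq'$ are the corners of a quadrangle in the Cayley graph of $T$. The property says that $T$ can be obtained from $A^*$ by repeatedly closing up such quadrangles with sides of bounded length.

\subsection{Summary of results}

The two theorems that we improve read as follows.

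\begin{thm}[{Dolinka and Gray \cite[Theorems 4.1 and 5.1]{DG25}}]\label{thm:DG}\leavevmode
\begin{enumerate}
\item If $R\in\mathcal{RU}$ has group of units $U$ and $R\cong U*T$, where $T$ is finitely generated with trivial group of units, then $U$ is finitely presented.
\item Each finitely generated submonoid of a finitely RC-presented monoid embeds in some $R\in\mathcal{RU}$ so that its image contains the units of $R$.
\end{enumerate}
\end{thm}

We prove the following, without using Theorem~\ref{thm:DG}.
\begin{itemize}
\item The class $\mathcal{RU}$ consists of the monoids with a finite fraction presentation (Theorem~\ref{thm:char}).
\item A graph product of finitely many monoids lies in $\mathcal{RU}$ if and only if all its factors do (Theorem~\ref{thm:graph}).
\item If $M$ has $k$ relators and $\RU(M)\cong H*T$ with $H$ a group, then $H$ is a $k$-relator group (Theorem~\ref{thm:k}).
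\item The faces of RU-monoids are exactly the members of $\mathcal{RC}_2$ (Theorem~\ref{thm:face}).
\item The retracts of RU-monoids are exactly the members of $\mathcal{RC}_2$ with the bounded quadrangle property (Theorem~\ref{thm:retract}).
\item A finitely generated submonoid of a group lies in $\mathcal{RU}$ if and only if it has the bounded quadrangle property (Theorem~\ref{thm:emb}).
\end{itemize}
The second and third items strengthen Theorem~\ref{thm:DG}(1). The fourth gives Theorem~\ref{thm:DG}(2) with the weakest possible hypothesis and a stronger conclusion, and the fifth says exactly when the embedding can be chosen to split.

\section{Fraction presentations: a description of RU-monoids}\label{sec:frac}

The aim of this section is the following result.

\begin{thm}\label{thm:char}
A monoid is an RU-monoid if and only if it has a finite fraction presentation.
\end{thm}

In both directions we identify the right units by letting the inverse monoid act on a candidate for them. This is a form of the inverse hull argument of \cite{DG23,DG25}, and is closely related to the use of Stephen's procedure \cite{Ste} in \cite[Lemma 3.3]{GK}.

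\begin{lem}\label{lem:recog}
Let an inverse monoid $M$ generated by $A$ act on a monoid $R$ by partial bijections. Let $\psi:R\to\RU(M)$ be a homomorphism such that
\begin{enumerate}
\item $r\cdot(s\psi)=rs$ for all $r,s\in R$;
\item $(r\cdot a)\psi=(r\psi)a$ whenever $a\in A$ and $r\cdot a$ is defined.
\end{enumerate}
Then $\psi$ is an isomorphism.
\end{lem}

\begin{proof}
Putting $r=1$ in (1) shows that $\psi$ is injective. By \eqref{eq:ru}, condition (2) also holds for $a\in A^{-1}$, and hence for all $a\in M$. A right unit $m$ acts as an everywhere defined map, so $m=(1\cdot m)\psi$.
\end{proof}

Let $M=\Inv\pre{A}{w_1=1,\dots,w_k=1}$. Let $X$ consist of letters $x_{i,t}$ for $1\leq i\leq k$ and $0<t<|w_i|$, and let $x_{i,0}$ and $x_{i,|w_i|}$ stand for the empty word. A \emph{position} is a pair $j=(i,t)$ with $1\leq t\leq|w_i|$. Its \emph{label} is the letter $a_j\in A$ such that the $t$th letter of $w_i$ is $a_j$ or $a_j^{-1}$. In these two cases we put, respectively,
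\[
(p_j,q_j)=(x_{i,t-1},x_{i,t})\qquad\text{and}\qquad(p_j,q_j)=(x_{i,t},x_{i,t-1}).
\]
Let $\F_M$ consist of the identities $p_j/p_l=q_j/q_l$, where $j$ and $l$ are positions with the same label.

\begin{pro}\label{pro:pres}
Sending $x_{i,t}$ to the prefix of $w_i$ of length $t$ defines an isomorphism $\psi:\Fr\pre{X}{\F_M}\to\RU(M)$.
\end{pro}

\begin{proof}
Write $R=\Fr\pre{X}{\F_M}$. Prefixes of relators are right units, so by \eqref{eq:ru} we have
\begin{equation}\label{eq:edge}
(p_j\psi)a_j=q_j\psi\qquad\text{and}\qquad(q_j\psi)a_j^{-1}=p_j\psi
\end{equation}
for every position $j$. It follows that $\RU(M)$ satisfies $\F_M$, so $\psi$ is a homomorphism by Lemma~\ref{lem:act}.

Let $a\in A$ act on $R$ by $rp_j\mapsto rq_j$, for $r\in R$ and $a_j=a$. The identities $\F_M$ say precisely that this is a well-defined partial bijection. The successive letters of $w_i$ take any $r\in R$ to $rx_{i,1},rx_{i,2},\dots$ and finally back to $r$. So we have an action of $M$, and it satisfies condition (1) of Lemma~\ref{lem:recog}. Condition (2) follows from \eqref{eq:edge}.
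\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
One implication is Proposition~\ref{pro:pres}. For the other, let $R=\Fr\pre{X}{\F}$ be a finite presentation. Let $M$ be the inverse monoid generated by $X$ and letters $t_f$ ($f\in\F$), subject to $xx^{-1}=1$ for $x\in X$ and to
\[
p\,t_f\,q^{-1}=1,\qquad p'\,t_f\,(q')^{-1}=1
\]
whenever $f$ is the identity $p/p'=q/q'$. By \eqref{eq:ru}, in $M$ we have $pt_f=q$ and $qt_f^{-1}=p$, and likewise for $p',q'$. Hence $\RU(M)$ satisfies $\F$, and the identity map on $X$ extends to a homomorphism $\psi:R\to\RU(M)$.

Let $x\in X$ act on $R$ by right multiplication, and let $t_f$ act by $rp\mapsto rq$ and $rp'\mapsto rq'$ for $r\in R$. These are partial bijections, since $R$ is right cancellative and satisfies $f$. Every relator of $M$ acts as the identity map, and Lemma~\ref{lem:recog} shows that $\psi$ is an isomorphism.
\end{proof}

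We record two ways of modifying a fraction presentation.

\begin{lem}\label{lem:vac}
Deleting from $\F$ any identities that are vacuous in $R=\Fr\pre{X}{\F}$ does not change the monoid presented.
\end{lem}

\begin{proof}
The monoid $R'$ defined by the remaining identities maps onto $R$. So the deleted identities are vacuous in $R'$ too, and $R'$ satisfies $\F$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $R=\Fr\pre{X}{\F}$ be a finite presentation and $\rho:R\to T$ a retraction. If $T$ satisfies $\F$ with respect to the map $x\mapsto x\rho$, then $T$ has a finite fraction presentation on each finite generating set $A$. In particular, every RU-monoid has a finite fraction presentation on each of its finite generating sets.
\end{lem}

\begin{proof}
Choose homomorphisms $\phi:X^*\to A^*$ and $\lambda:A^*\to X^*$ lifting $\rho$ and the embedding $\iota:T\to R$. Put
\[
N=\Fr\pre{A}{\F\phi,\ a=a\lambda\phi\ (a\in A)}.
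\]
The right cancellative monoid $T$ satisfies these identities, so $N$ is a cover of $T$. By Lemma~\ref{lem:act}, $\phi$ induces a homomorphism $R\to N$. If $u=v$ in $T$ then $u\lambda=v\lambda$ in $R$, and so $u=u\lambda\phi=v\lambda\phi=v$ in $N$. Thus $N=T$.
\end{proof}

\section{Right units that decompose as a free product or a graph product}\label{sec:prod}

Let $\Gamma$ be a finite simple graph with a monoid $S_v$ at each vertex $v$. The \emph{graph product} of the $S_v$ is obtained from their free product by making $S_u$ and $S_v$ commute whenever $u$ and $v$ are adjacent. Free and direct products are the two extreme cases. We prove two theorems in this section.

\begin{thm}\label{thm:graph}
A graph product of finitely many monoids is an RU-monoid if and only if each vertex monoid is an RU-monoid.
\end{thm}

\begin{thm}\label{thm:k}
Let $M=\Inv\pre{A}{w_1=1,\dots,w_k=1}$.
\begin{enumerate}
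\item The universal group of $\RU(M)$ has a finite presentation with $k$ relators, of lengths $|w_1|,\dots,|w_k|$.
\item If $\RU(M)\cong H*T$, where $H$ is a group and $T$ is any monoid, then $H$ has a finite presentation with $k$ relators.
\end{enumerate}
\end{thm}

The number $k$ is optimal. Indeed, $\Inv\pre{a_1,\dots,a_k}{a_1^2=1,\dots,a_k^2=1}$ is a group with abelianisation $(\mathbb{Z}/2\mathbb{Z})^k$, so it has no presentation with fewer than $k$ relators.

\begin{cor}
A group is a retract of an RU-monoid if and only if it is finitely presented. For a group $H$ and any monoid $T$, the following are equivalent:
\begin{enumerate}
\item $H*T\in\mathcal{RU}$;
\item $H\times T\in\mathcal{RU}$;
\item $H$ is finitely presented and $T\in\mathcal{RU}$.
\end{enumerate}
\end{cor}

\begin{proof}
A group which is a retract of $R\in\mathcal{RU}$ is a retract of the finitely presented group $G(R)$, and so is finitely presented. Finitely presented groups lie in $\mathcal{RU}$. The rest follows from Theorem~\ref{thm:graph}.
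\end{proof}

\subsection{The number of relators}

The group $G(\RU(M))$ need not be the greatest group image of $M$. For $M=\Inv\pre{s,a}{sa^2s^{-1}=1}$, Proposition~\ref{pro:pres} shows that $\RU(M)$ is a free monoid of rank two, whereas the greatest group image has torsion. The reason is that the two occurrences of $a$ never interact. In the proof we give such occurrences different names.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
(1) We use the notation of Proposition~\ref{pro:pres}, with $R=\Fr\pre{X}{\F_M}$. Call positions $j,l$ \emph{linked} if they have the same label and $p_j/p_l\neq\es$ in $R$. Let $A'$ be the set of classes $[j]$ of the equivalence relation generated by linking. Form $w_i'$ from $w_i$ by replacing the letter $a_j^{\pm1}$ at each position $j$ by $[j]^{\pm1}$, and put
\[
M'=\Inv\pre{A'}{w_1'=1,\dots,w_k'=1},\qquad G'=\Gp\pre{A'}{w_1'=1,\dots,w_k'=1}.
\]
Then $\F_{M'}\subseteq\F_M$, and the omitted identities are vacuous in $R$. By Lemma~\ref{lem:vac} and Proposition~\ref{pro:pres}, $R\cong\RU(M')$. So there is a homomorphism $\eta:R\to G'$ taking $x_{i,t}$ to the prefix of $w_i'$ of length $t$. Its image generates the group $G'$, since $[j]=(p_j\eta)^{-1}(q_j\eta)$.

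Let $\chi$ be a homomorphism from $R$ to a group, and put $g_j=(p_j\chi)^{-1}(q_j\chi)$. If $j,l$ are linked, there are $x,y\in R$ with $xp_j=yp_l$, and then $xq_j=yq_l$. Therefore
\[
g_j=((xp_j)\chi)^{-1}((xq_j)\chi)=((yp_l)\chi)^{-1}((yq_l)\chi)=g_l .
\]
Thus $[j]\mapsto g_j$ is well defined. It sends the $t$th letter of $w_i'$ to $(x_{i,t-1}\chi)^{-1}(x_{i,t}\chi)$, hence the prefix of length $t$ to $x_{i,t}\chi$, and $w_i'$ to $1$. So $\chi$ factors through $\eta$, necessarily uniquely, and $G'\cong G(R)$.

(2) Grushko's theorem \cite[Section IV.1]{LS} states that if a finitely generated free group $F$ maps onto $G_1*G_2$, then $F=F_1*F_2$ with $F_i$ mapping onto $G_i$. Apply it to the free group $F$ on $A'$, which maps onto $G'\cong H*G(T)$. Killing $G(T)$, we see that $H$ is the quotient of $F$ by the normal closure of $F_2\cup\{w_1',\dots,w_k'\}$. This is the quotient of the finitely generated free group $F_1$ by the normal closure of the $k$ projections of the $w_i'$.
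\end{proof}

\subsection{Fractions in graph products}

Let $R$ be the graph product of right cancellative monoids $S_v$. A \emph{syllable at $v$} is a non-identity element of $S_v$. A sequence of syllables is a \emph{reduced expression} if between any two syllables at the same vertex $v$ there is one at a vertex not adjacent to $v$. A \emph{shuffle} interchanges consecutive syllables at adjacent vertices. A syllable of a reduced expression is \emph{initial} (\emph{final}) if it can be shuffled to the beginning (end). We use the following results from Fountain and Kambites \cite[Section 1]{FK}; the first goes back, for groups, to Green \cite{Gre}.
\begin{itemize}
\item Every $r\in R$ has a reduced expression, unique up to shuffles. We denote its length by $|r|$.
\item For each $v$, every $r\in R$ is uniquely a product $r_0s$, where $s\in S_v$ and $r_0$ has no final syllable at $v$. We write $s=\fin_v(r)$.
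\item The monoid $R$ is right cancellative.
\end{itemize}
Let $\Lk(u)$ be the submonoid generated by the $S_w$ with $w$ adjacent to $u$. It commutes elementwise with $S_u$.

\begin{lem}\label{lem:fin}
Let $x,p\in R$, and suppose that no initial syllable of $p$ is a unit.
\begin{enumerate}
\item If $p$ has a reduced expression $p_0\sigma$ with last syllable $\sigma\in S_u$, then $\fin_u(xp)=a\sigma\neq1$ for some $a\in S_u$. If $p_0\notin\Lk(u)$, we may take $a=1$.
\item If $\fin_u(p)=1$ and $\fin_u(xp)\neq1$, then $p\in\Lk(u)$ and $\fin_u(xp)=\fin_u(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the set of vertices $w$ at which $x$ has a final syllable $a_w$ and $p$ has an initial syllable $\sigma_w$. These vertices are pairwise adjacent, and there are reduced expressions $x=\mathbf{x}\prod_{w\in K}a_w$ and $p=(\prod_{w\in K}\sigma_w)\mathbf{p}$. As $\sigma_w$ is not a unit, $a_w\sigma_w\neq1$. We claim that
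\[
xp=\mathbf{x}\cdot\prod_{w\in K}(a_w\sigma_w)\cdot\mathbf{p}
\]
is a reduced expression. Its first two parts have the same sequence of vertices as $x$, and its last two the same as $p$. So a pair of syllables violating reducedness would have one member in $\mathbf{x}$ and one in $\mathbf{p}$, at a vertex $w$ adjacent to all of $K$. The first would be final in $x$ and the second initial in $p$, giving $w\in K$, which is impossible.

In (1), the place of $\sigma$ in this expression is occupied by a final syllable $\sigma$ or $a_u\sigma$. The latter can occur only if $\sigma$ is both initial and final in $p$, and then $p_0\in\Lk(u)$. In (2), the final syllable of $xp$ at $u$ must lie in $\mathbf{x}$. All later syllables are at neighbours of $u$, which gives both assertions.
\end{proof}

Fix a vertex $v$, and let $\rho:R\to S_v$ be the retraction that kills the other vertex monoids. We apply $\rho$ to pairs coordinatewise.

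\begin{lem}\label{lem:lift}
If $p,p'\in R$ and $p/p'\neq\es$, then $\rho$ maps $p/p'$ onto the fraction $p\rho/p'\rho$ of $S_v$.
\end{lem}

\begin{proof}
Clearly $\rho$ maps the first set into the second. Fix $(x_1,y_1)\in p/p'$ and $(s,s')\in p\rho/p'\rho$. We lift $(s,s')$ by induction on $|p|+|p'|$, the case $p=p'=1$ being trivial.

If $p$ has a reduced expression $gp_0$ whose first syllable $g$ is a unit, then $p/p'=\{(xg^{-1},y):(x,y)\in p_0/p'\}$. The corresponding formula holds in $S_v$, and induction applies. So we may assume that neither $p$ nor $p'$ has an initial syllable which is a unit. By symmetry we may also assume that $p$ has a reduced expression $p_0\sigma$ with last syllable $\sigma\in S_u$. By Lemma~\ref{lem:fin}(1), $\fin_u(x_1p)=a\sigma\neq1$ with $a\in S_u$.

\emph{Case 1: $p'$ has a reduced expression $p_0'\sigma'$ with $\sigma'$ a syllable at $u$.} Then $a\sigma=a'\sigma'$ for some $a'\in S_u$. If $p_0\notin\Lk(u)$ we may take $a=1$, so that $p=p_0a'\sigma'$. Cancelling $\sigma'$ replaces $(p,p')$ by the shorter pair $(p_0a',p_0')$ without changing either fraction, and induction applies. The case $p_0'\notin\Lk(u)$ is symmetric.

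Suppose then that $p_0,p_0'\in\Lk(u)$. Killing all vertex monoids except those at neighbours of $u$, we obtain from $(x_1,y_1)$ a pair $(x_2,y_2)\in p_0/p_0'$ with entries in $\Lk(u)$. If $u=v$, then $s\sigma=s'\sigma'$ and $(x_2s,y_2s')$ is the required lift. If $u\neq v$, then by induction $(s,s')$ lifts to some $(x,y)\in p_0/p_0'$, and $(xa,ya')$ is the required lift.

\emph{Case 2: $\fin_u(p')=1$.} By Lemma~\ref{lem:fin}(2), $p'\in\Lk(u)$ and $y_1=y_2\sigma$ for some $y_2\in R$. Since $\sigma$ commutes with $p'$, we have $(x,y\sigma)\in p/p'$ if and only if $(x,y)\in p_0/p'$. In particular $p_0/p'\neq\es$, so the inductive hypothesis holds for it. If $u\neq v$, lift $(s,s')$ to $(x,y)\in p_0/p'$. If $u=v$, then $p'\rho=1$ and $s'=s(p_0\rho)\sigma$, and we lift $(s,s(p_0\rho))$ to $(x,y)\in p_0/p'$. In either case $(x,y\sigma)$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
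Suppose that the graph product $R$ lies in $\mathcal{RU}$. Each $S_v$ is a retract of $R$, so it is finitely generated and right cancellative. By Theorem~\ref{thm:char} and Lemma~\ref{lem:vac}, $R$ has a finite fraction presentation with no vacuous identities. By Lemma~\ref{lem:lift}, $S_v$ satisfies the images of these identities under $\rho$. Hence $S_v\in\mathcal{RU}$ by Lemma~\ref{lem:transfer} and Theorem~\ref{thm:char}.

Conversely, let $S_v=\Fr\pre{X_v}{\F_v}$ be finite presentations on disjoint alphabets. Let $R'$ be defined by their union, together with $xy=yx$ for $x\in X_u$, $y\in X_v$ and $u,v$ adjacent. By Lemma~\ref{lem:act} each $S_v$ maps to $R'$, and these maps induce a homomorphism $R\to R'$. On the other hand, $R$ is right cancellative, and as an $X_v$-set it is a disjoint union of copies $r_0S_v$ of $S_v$. So it satisfies every $\F_v$, and we obtain an inverse homomorphism $R'\to R$. Thus $R\cong R'\in\mathcal{RU}$.
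\end{proof}

\section{The faces and the retracts of RU-monoids}\label{sec:faces}

We now turn to realisation results.

\begin{thm}\label{thm:face}
For a monoid $T$ the following are equivalent:
\begin{enumerate}
\item $T\in\mathcal{RC}_2$;
\item $T$ is isomorphic to a face of an RU-monoid;
\item $T$ is isomorphic to a finitely generated submonoid of some $R\in\mathcal{RU}$ that contains the group of units of $R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:retract}
For a monoid $T$ with a finite generating set $A$ the following are equivalent:
\begin{enumerate}
\item $T$ is a retract of an RU-monoid;
\item $T\in\mathcal{RC}_2$, and $T$ has the bounded quadrangle property with respect to $A$;
\item some RU-monoid retracts onto a face isomorphic to $T$.
\end{enumerate}
\end{thm}

\begin{rmk}
For groups, Theorem~\ref{thm:face} is the description of groups of units in \cite[Theorem 4.1]{GK}. It was observed in \cite[Section 5]{DG25} that the equivalence of (1) and (3) in Theorem~\ref{thm:face} would follow from a Higman embedding theorem for RC-presentations. Our proof uses no embedding theorem, not even Higman's.
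\end{rmk}

As in the constructions of \cite{GK,DG25}, each desired relation will be verified with the help of auxiliary generators and then recovered by right cancellation. We do the verification by a machine encoded in the presentation, in the tradition of Murski\u{\i} \cite{Mur}. A fraction identity is an equivalence, so the machine can also be run backwards. To make this harmless we let it record its history, a device from reversible computation \cite{Ben}.

\subsection{Moves}

Let $T$ be a right cancellative monoid with a finite generating set $A$. A \emph{move} is a quadruple $\gamma=(p,p',q,q')$ of words over $A$. For any right cancellative monoid $N$ generated by $A$, it acts on $N\times N$ as the partial map
\[
(xp,yp')\mapsto(xq,yq')\qquad(x,y\in N).
\]
This map is given by a partial bijection in each coordinate. The \emph{shadow} of $\gamma$ is the move $\gamma^\circ=(p,p,q,q)$. Sequences $w$ of moves act by composition, and $w^\circ$ denotes the sequence of shadows. By induction on the length of $w$, if $(1,1)\cdot w=(u,v)$, then
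\begin{equation}\label{eq:shadow}
(z,z)\cdot w=(zu,zv)\quad\text{and}\quad(z,z)\cdot w^\circ=(zu,zu)\qquad\text{for all }z\in N.
\end{equation}
We call $w$ \emph{balanced in $N$} if $(1,1)\cdot w$ is defined in $N\times N$ and has equal coordinates. Both theorems will be deduced from the next result.

\begin{pro}\label{pro:main}
Let $\Sigma$ be a finite set of moves, and let $L\subseteq\Sigma^*$ be a recursively enumerable set of words balanced in $T$. Then there is a finite presentation $R=\Fr\pre{X}{\F}$ with $A\subseteq X$ such that the submonoid $N$ generated by $A$ has the following properties.
\begin{itemize}
\item[(a)] $N$ is a face of $R$ and a cover of $T$.
\item[(b)] If $w\in L$ and $(1,1)\cdot w$ is defined in $N\times N$, then $w$ is balanced in $N$.
\item[(c)] If $L$ is closed under prefixes, then the homomorphism $N\to T$ extends to $R$.
\end{itemize}
\end{pro}

The proof occupies the next three subsections.

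\subsection{The machine and the presentation}

Consider a nondeterministic Turing machine that guesses a word $w\in\Sigma^*$ and runs a recogniser for $L$ on a copy of it. Only if $w$ is accepted does it print $w$, letter by letter, and then enter a final state. We replace its work tape by two stacks in the standard way \cite[Section 8.5]{HMU}.

The result has a finite set $Q$ of states, with initial state $s_0$ and final state $f$, a finite stack alphabet $C$, and a finite set $I$ of instructions. An instruction $m$ applies when the state and the two top symbols form a specified triple $(s,c,d)$. It replaces them by a specified triple $(s',\alpha,\beta)\in Q\times C^*\times C^*$ and prints at most one letter of $\Sigma$. Stacks are written with the top on the right. Initially each holds only a symbol $\bot$, which is never erased.

A \emph{run} is a word $h\in I^*$ that can be executed from the initial configuration. It is \emph{successful} if it ends in state $f$, and $h\omega\in\Sigma^*$ denotes its output. By construction:
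\begin{itemize}
\item[(M1)] the outputs of successful runs are exactly the words of $L$;
\item[(M2)] the output of any run is empty or a prefix of a word of $L$.
\end{itemize}
Let $\gamma_{1,m}$ be the move printed by $m$, or the identity move $(1,1,1,1)$ if $m$ prints nothing. Let $\gamma_{2,m}$ be its shadow.

With a new symbol $\#$, form the direct product of free monoids
\[
W=Q^*\times C^*\times C^*\times(I\cup\{\#\})^* .
\]
For a run $h$, let $\kappa_h\in W$ consist of the state and the two stacks reached after $h$, followed by $\#h$. Thus the empty run $\varepsilon$ has $\kappa_\varepsilon=(s_0,\bot,\bot,\#)$. For an instruction $m$ as above put
\[
\ell_m=(s,c,d,1),\qquad r_m=(s',\alpha,\beta,m).
\]
We identify $f$ with $(f,1,1,1)$.

\begin{lem}\label{lem:runs}
Let $h$ be a run, $m\in I$ and $z\in W$.
\begin{enumerate}
\item The sets $W\kappa_h$ for distinct runs $h$ are disjoint.
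\item If $z\ell_m\in W\kappa_h$, then $hm$ is a run. If $zr_m\in W\kappa_h$, then $h$ ends with $m$. If $zf\in W\kappa_h$, then $h$ is successful.
\item If $hm$ is a run, then $\kappa_h=g\ell_m$ and $\kappa_{hm}=gr_m$ for some $g\in W$. Consequently, $z\ell_m\in W\kappa_h$ if and only if $zr_m\in W\kappa_{hm}$.
\end{enumerate}
\end{lem}

\begin{proof}
In an element of $W\kappa_h$, the word $h$ is what follows the last $\#$. This proves (1). No coordinate of $\kappa_h$ is empty, so (2) follows by comparing last letters. The first part of (3) restates how $m$ is executed. By right cancellation, both conditions in the second part are equivalent to $z\in Wg$.
\end{proof}

Let $Y$ be the disjoint union of the four alphabets of $W$, and put
\[
X=A\sqcup Y\sqcup\{e_1,e_1',e_2,e_2'\}.
\]
We define $R=\Fr\pre{X}{\F}$, where $\F$ is the following finite list.
\begin{itemize}
\item[(R0)] Two letters commute if they come from different members of the list formed by $A$ and the four alphabets of $W$.
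\item[(R1)] $\kappa_\varepsilon e_i=\kappa_\varepsilon e_i'$, for $i=1,2$.
\item[(R2)] $(p\ell_me_i)/(p'\ell_me_i')=(qr_me_i)/(q'r_me_i')$, for $i=1,2$ and $m\in I$, where $(p,p',q,q')=\gamma_{i,m}$.
\item[(R3)] $(fe_1)/(fe_1')=(fe_2)/(fe_2')$.
\end{itemize}
Here elements of $W$ are written as words over $Y$. By (R0) the choice of these words does not matter.

\subsection{The proof of property (b)}

We claim that if $h$ is a run and $(1,1)\cdot h\omega=(u,v)$ in $N\times N$, then
\begin{equation}\label{eq:derive}
u\kappa_he_1=v\kappa_he_1'\qquad\text{and}\qquad u\kappa_he_2=u\kappa_he_2'
\end{equation}
hold in $R$. For the empty run this is (R1). Suppose that it holds for $h$, that $hm$ is a run, and that $\gamma_{1,m}=(p,p',q,q')$ is defined at $(u,v)$. Write $u=xp$ and $v=yp'$ with $x,y\in N$, and take $g$ as in Lemma~\ref{lem:runs}(3). By (R0), the equations \eqref{eq:derive} read
\[
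xg\cdot p\ell_me_1=yg\cdot p'\ell_me_1',\qquad xg\cdot p\ell_me_2=xg\cdot p\ell_me_2' .
\]
Now (R2) and (R0) give $xq\kappa_{hm}e_1=yq'\kappa_{hm}e_1'$ and $xq\kappa_{hm}e_2=xq\kappa_{hm}e_2'$. This proves the claim.

Let $w\in L$ with $(1,1)\cdot w=(u,v)$ in $N\times N$. By (M1) there is a successful run $h$ with output $w$. Since $\kappa_h\in Wf$, the identity (R3) turns the first equation of \eqref{eq:derive} into $u\kappa_he_2=v\kappa_he_2'$. Comparing with the second, we get $u\kappa_he_2'=v\kappa_he_2'$, and so $u=v$.

\subsection{The proof of properties (a) and (c)}

We construct an $X$-set that satisfies $\F$. Let $\Delta$ be the diagonal of $T\times T$. For a run $h$, let $\Delta_{1,h}$ and $\Delta_{2,h}$ be the images of $\Delta$ under the partial maps $h\omega$ and $(h\omega)^\circ$. Moves act by partial bijections in each coordinate, so $\Delta_{i,h}$ is the graph of a partial bijection of $T$. By \eqref{eq:shadow},
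\begin{equation}\label{eq:bal}
\Delta_{1,h}=\Delta_{2,h}\subseteq\Delta\qquad\text{if $h\omega$ is balanced in }T.
\end{equation}
Let $B=T\times W$, a right cancellative monoid generated by $A\cup Y$. For $i=1,2$ put
\[
E_i=\{((x,z),(y,z)):\ z\in W\kappa_h\text{ and }(x,y)\in\Delta_{i,h}\text{ for some run }h\}.
\]
By Lemma~\ref{lem:runs}(1), $E_i$ is the graph of a partial bijection of $B$.

Let $D$ be the set obtained from $B\times\{e_1,e_1',e_2,e_2'\}$ by identifying $(b,e_i)$ with $(b',e_i')$ whenever $(b,b')\in E_i$. Write $[b,e]$ for the class of $(b,e)$. Each class is a singleton or a pair with different second coordinates. We let $X$ act on $\Omega=D^*\times B$ by
\[
(\delta,b)\cdot y=(\delta,by)\quad(y\in A\cup Y),\qquad
(\delta,b)\cdot e=(\delta[b,e],1)\quad(e\in\{e_1,e_1',e_2,e_2'\}).
\]
Every letter acts injectively. For words $u,v$ over $A\cup Y$ we have
\begin{equation}\label{eq:model}
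(\delta,b)\cdot ue_i=(\delta',b')\cdot ve_i'\iff\delta=\delta'\text{ and }(bu,b'v)\in E_i .
\end{equation}

\begin{lem}
The $X$-set $\Omega$ satisfies $\F$.
\end{lem}

\begin{proof}
The relations (R0) hold because $B$ is a direct product, and (R1) holds because $\Delta_{i,\varepsilon}=\Delta$.

Consider the pair formed by two points $(\delta,(x,z))$ and $(\delta',(y,z'))$ of $\Omega$. By \eqref{eq:model} and right cancellation in $W$, it lies in none of the fractions of (R2) and (R3) unless $\delta=\delta'$ and $z=z'$. So assume these equalities.

The pair lies in the left side of (R2) if and only if there is a run $h$ with
\[
z\ell_m\in W\kappa_h\quad\text{and}\quad(xp,yp')\in\Delta_{i,h}.
\]
By Lemma~\ref{lem:runs}(2), $hm$ is then a run. By the same lemma, the pair lies in the right side if and only if there is a run of the form $hm$ with
\[
zr_m\in W\kappa_{hm}\quad\text{and}\quad(xq,yq')\in\Delta_{i,hm}.
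\]
The two conditions on $z$ are equivalent by Lemma~\ref{lem:runs}(3). The two conditions on $x,y$ are equivalent because $\Delta_{i,hm}$ is the image of $\Delta_{i,h}$ under the injective partial map $\gamma_{i,m}$.

Finally, the pair lies in $(fe_i)/(fe_i')$ if and only if $zf\in W\kappa_h$ and $(x,y)\in\Delta_{i,h}$ for some run $h$. Such a run is successful, so $\Delta_{1,h}=\Delta_{2,h}$ by (M1) and \eqref{eq:bal}. Hence (R3) holds.
\end{proof}

By Lemma~\ref{lem:act}, $R$ acts on $\Omega$. Let $o=(1,1)\in\Omega$. A word over $A$ representing $t\in T$ takes $o$ to $(1,(t,1))$, so $N$ is a cover of $T$. A word containing a letter outside $A$ takes $o$ to a point whose $D^*$-coordinate or $W$-coordinate is non-trivial. So such a word cannot represent an element of $N$, and $N$ is a face. This proves (a).

Suppose that $L$ is closed under prefixes. By (M2) and \eqref{eq:bal}, every $\Delta_{i,h}$ is contained in $\Delta$. Hence each class $[(t,z),e]\in D$ has a well-defined $T$-coordinate $t$. Define $\pi:\Omega\to T$ by sending $(d_1\cdots d_j,b)$ to the product of the $T$-coordinates of $d_1,\dots,d_j,b$, in this order. For $u\in X^*$, the element $(o\cdot u)\pi$ is represented by the word obtained from $u$ by deleting all letters outside $A$. Therefore $u\mapsto(o\cdot u)\pi$ is a homomorphism $R\to T$ extending $N\to T$. This proves (c), and completes the proof of Proposition~\ref{pro:main}.

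\subsection{The proofs of Theorems \ref{thm:face} and \ref{thm:retract}}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
A face of an RU-monoid is finitely generated and contains the units, and finitely generated submonoids of RU-monoids lie in $\mathcal{RC}_2$. So (2)$\Ra$(3)$\Ra$(1).

Assume (1). Let $\Sigma$ consist of the moves $(1,1,a,1)$ and $(1,1,1,a)$ for $a\in A$, and let $L$ be the set of all words over $\Sigma$ balanced in $T$. As $T$ is recursively presented, $L$ is recursively enumerable. Take $R$ and $N$ from Proposition~\ref{pro:main}; then $R\in\mathcal{RU}$ by Theorem~\ref{thm:char}. If $u,v\in A^*$ are equal in $T$, then the sequence of moves that spells $u$ in the first coordinate and $v$ in the second belongs to $L$. By (b), $u=v$ in $N$. So by (a) the face $N$ is isomorphic to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The implication (3)$\Ra$(1) is trivial.

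(1)$\Ra$(2). Let $T$ be a retract of $R=\Fr\pre{X}{\F}$, with $X$ and $\F$ finite. Then $T\in\mathcal{RC}_2$. Choose $\phi$ and $\lambda$ as in the proof of Lemma~\ref{lem:transfer}. Let $n\geq1$ bound the lengths of $x\phi$ for $x\in X$, of $a\lambda\phi$ for $a\in A$, and of $p\phi$ for all words $p$ occurring in $\F$. Let $N$ be an $n$-closed cover of $T$, and let $R'$ be the submonoid of $R\times N$ generated by the pairs $(x,x\phi)$, $x\in X$.

Let $(p,p',q,q')$ be either $(x,x,1,1)$ with $x\in X$, or a quadruple such that $p/p'=q/q'$ or $q/q'=p/p'$ belongs to $\F$. Suppose that $up=vp'$ in $R'$, where $u,v\in X^*$. Then $uq=vq'$ in $R$, and so $(uq)\phi=(vq')\phi$ in $T$. Also $(up)\phi=(vp')\phi$ in $N$. As $N$ is $n$-closed, $(uq)\phi=(vq')\phi$ in $N$, and hence $uq=vq'$ in $R'$.

Thus $R'$ is right cancellative and satisfies $\F$. By Lemma~\ref{lem:act}, $\phi$ induces a homomorphism $R\to N$. Taking $x=y=p=p'=1$ in Definition~\ref{def:bq}, we see that $a=a\lambda\phi$ in $N$ for all $a\in A$. So $u=v$ in $T$ implies $u=u\lambda\phi=v\lambda\phi=v$ in $N$, and the cover is not proper.

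(2)$\Ra$(3). Let $n$ be as in Definition~\ref{def:bq}. Let $\Sigma$ be the set of moves whose entries have length at most $n$, and let $L$ be the set of words over $\Sigma$ all of whose prefixes are balanced in $T$. A word belongs to $L$ if and only if one can choose words $x,y\in A^*$ for each of its moves so that a certain finite list of equalities holds in $T$. Hence $L$ is recursively enumerable, and it is closed under prefixes. Take $R\in\mathcal{RU}$ and $N$ from Proposition~\ref{pro:main}.

Suppose that $xp=yp'$ in $N$ and $xq=yq'$ in $T$, where $(p,p',q,q')\in\Sigma$. Let $w$ consist of the moves $(1,1,a,a)$, as $a$ runs through the letters of $xp$ in order, followed by $(p,p',q,q')$. Both in $N$ and in $T$, the pair $(1,1)$ travels along the diagonal to $(xp,xp)=(xp,yp')$ and then goes to $(xq,yq')$. So $w\in L$, and (b) gives $xq=yq'$ in $N$. Therefore $N$ is an $n$-closed cover, and $N\to T$ is an isomorphism. By (a) and (c), $R$ retracts onto the face $N$.
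\end{proof}

\section{The question of closure under retracts}\label{sec:ex}

Theorem~\ref{thm:graph} suggests that $\mathcal{RU}$ might be closed under all retracts. We show that this is true for submonoids of groups and false in general.

\subsection{Submonoids of groups}

\begin{thm}\label{thm:emb}
For a submonoid $T$ of a group, with a finite generating set $A$, the following are equivalent:
\begin{enumerate}
\item $T$ is an RU-monoid;
\item $T$ is a retract of an RU-monoid;
\item $T$ has the bounded quadrangle property with respect to $A$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:retract}, only (3)$\Ra$(1) needs proof. Take $n$ as in Definition~\ref{def:bq}. Let $\F$ consist of all identities $p/p'=q/q'$ in words of length at most $n$ such that $p(p')^{-1}=q(q')^{-1}$ in the group. Then $T$ satisfies $\F$, so $N=\Fr\pre{A}{\F}$ is a cover of $T$. If $xp=yp'$ in $N$ and $xq=yq'$ in $T$, with $p,p',q,q'$ of length at most $n$, then $p(p')^{-1}=x^{-1}y=q(q')^{-1}$ in the group. So $p/p'=q/q'$ belongs to $\F$, and $xq=yq'$ in $N$. Thus $N$ is $n$-closed, and $T=N\in\mathcal{RU}$.
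\end{proof}

\subsection{Two cancellative examples}

Call a graph \emph{coarsely simply connected} if, for some $n$, attaching discs along all closed paths of length at most $n$ makes it simply connected. For Cayley graphs of finitely generated groups this is equivalent to finite presentability. Our second example shows that it cannot replace the bounded quadrangle property in Theorem~\ref{thm:retract}.

For $m\in\{2,3\}$, let $T_m$ be the monoid with generators $b$ and $a_i,c_i,d_i$ ($i\in\mathbb{Z}/m\mathbb{Z}$), and relations
\begin{equation}\label{eq:Tm}
a_ib^jc_i=a_{i+1}b^jd_i\qquad(j\geq0,\text{ with $j$ a perfect square if }i=0).
\end{equation}

\begin{thm}\label{thm:ex}
The monoids $T_2$ and $T_3$ are cancellative and recursively presented.
\begin{enumerate}
\item $T_2$ is a retract of an RU-monoid, but is not an RU-monoid.
\item The undirected right Cayley graph of $T_3$ is coarsely simply connected, but $T_3$ is not a retract of an RU-monoid.
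\end{enumerate}
\end{thm}

Call an occurrence in a word of one side of \eqref{eq:Tm} a \emph{block} of \emph{type} $i$ and \emph{exponent} $j$. To \emph{switch} a block is to replace it by the other side. Distinct blocks are disjoint, and switching one neither creates nor destroys any other. So two words are equal in $T_m$ exactly when one arises from the other by switching some set of its blocks. A switch changes both the first and the last letter of the block, and it follows that $T_m$ is cancellative. It is clearly recursively presented.

For $n\geq1$, let $T_{m,n}$ be defined by omitting the relations of type $0$ and exponent greater than $n^2$. The same description of equality applies, so $T_{m,n}$ is a cancellative proper cover of $T_m$.

\begin{lem}\label{lem:block}
Let $p,p',q,q'$ have length at most $n$. Suppose that $xp=yp'$ in $T_{m,n}$, and that $xq=yq'$ in $T_m$ but not in $T_{m,n}$. Then there is an index $\nu$ such that:
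\begin{enumerate}
\item the $\nu$th letters of $x$ and $y$ are $a_0$ and $a_1$, in some order;
\item a block of $xq$ of type $0$ and exponent at least $(n+1)^2$ starts at $\nu$;
\item a block of non-zero type starting at $\nu$ is switched in passing from $xp$ to $yp'$.
\end{enumerate}
\end{lem}

\begin{proof}
In passing from $xq$ to $yq'$, some block of type $0$ and exponent $j\geq(n+1)^2$ is switched. Let it start at $\nu$. Since $|q|,|q'|\leq n$, statement (1) holds, and in both $x$ and $y$ the $\nu$th letter is followed by at least $j-n>n^2$ letters $b$. The words $xp$ and $yp'$ differ at $\nu$ and are equal in $T_{m,n}$. So a block starting at $\nu$ is switched by a relation of $T_{m,n}$. Its exponent exceeds $n^2$, so its type is not $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(1) Let $N$ be a $2$-closed cover of $T_2$. The relation $a_1c_1=a_0d_1$ has sides of length $2$, so it holds in $N$. Put $x=a_1b^j$ and $y=a_0b^j$. If $xc_1=yd_1$ in $N$, then $xbc_1=ybd_1$ in $N$, and also $xd_0=yc_0$ in $N$ when $j$ is a square. By induction all relations \eqref{eq:Tm} hold in $N$. So $T_2$ has the bounded quadrangle property, and is a retract of an RU-monoid by Theorem~\ref{thm:retract}.

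Suppose that $T_2\in\mathcal{RU}$. By Lemma~\ref{lem:transfer} it has a finite fraction presentation on the given generators. Let $n\geq1$ bound the lengths of the words in it. The right cancellative proper cover $T_{2,n}$ cannot satisfy this presentation. So there are an identity $p/p'=q/q'$ satisfied by $T_2$ and words $x,y$ to which Lemma~\ref{lem:block} applies.

Form $\tilde x$ and $\tilde y$ by inserting one letter $b$ after the $\nu$th letter of $x$ and of $y$. Relations of type $1$ exist for every exponent, so $\tilde xp=\tilde yp'$ in $T_2$. However, $\tilde xq$ and $\tilde yq'$ differ at $\nu$, and no block starts there, because the successor of a positive square is not a square. So $\tilde xq\neq\tilde yq'$ in $T_2$, contradicting the identity $p/p'=q/q'$.

(2) For $m=3$, only switches of type $0$ interchange $a_0$ and $a_1$. So conclusions (1) and (3) of Lemma~\ref{lem:block} are incompatible, and $T_{3,n}$ is a proper $n$-closed cover for every $n$. By Theorem~\ref{thm:retract}, $T_3$ is not a retract of an RU-monoid.

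The Cayley graph of any monoid becomes simply connected when a disc is attached for each defining relation at each vertex, since then any two directed paths from $1$ to the same vertex are homotopic. It therefore suffices to fill the closed path of each relation \eqref{eq:Tm}, based at any vertex $z$, with closed paths of length at most $6$.

For $i=1,2$ and every $j$, the vertices $za_ib^j$ and $za_{i+1}b^j$ are joined by a path of length $2$ with edges $c_i$ and $d_i$. These paths divide the closed path of type $i$ and exponent $j$ into one closed path of length $4$ and $j$ of length $6$. The closed path of type $0$ and exponent $j$ is filled by those of types $1$ and $2$ with the same exponent, together with the hexagon through $za_0b^j$, $za_1b^j$ and $za_2b^j$.
\end{proof}

\end{document}
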